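\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Sg}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\mre}{Re}
\DeclareMathOperator{\mim}{Im}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ess}{ess}
\DeclareMathOperator{\loc}{loc}
\allowdisplaybreaks

\title{The elastostatic spectral radius conjecture fails for polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct polyhedra in $\R^3$ on which the traction double layer potential of isotropic elasticity has essential spectral radius greater than $1/2$ in $L^2$. Examples homeomorphic to a ball exist for every Poisson ratio $-1<\nu<1/2$. If $\nu<\nu_0\approx-0.1345$, they can be taken Lipschitz and star-shaped. The harmonic double layer potential, in contrast, is known to satisfy the spectral radius conjecture on all Lipschitz polyhedra. The obstruction is an unbounded displacement of finite energy at a vertex.
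\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
Let $\Omega\subset\R^3$ be a polyhedron, that is, a bounded domain whose boundary is a topological surface made up of finitely many plane polygons. We call $\Omega$ Lipschitz if it is locally the region above a Lipschitz graph. Fix a Poisson ratio $-1<\nu<1/2$. With the shear modulus normalized to $1$, a displacement $u$ has strain $e(u)=\sym\nabla u$ and stress $\CC e(u)$, where
$$\CC\xi=2\xi+\frac{2\nu}{1-2\nu}(\tr\xi)I .$$
If the elastic moduli outside $\Omega$ are multiplied by a contrast $\kappa\in\C$, equilibrium is described by the transmission problem
\begin{equation}\label{eq:trans}
\Div(\gamma\,\CC e(u))=0,\qquad \gamma=1\text{ in }\Omega,\quad \gamma=\kappa\text{ in }\R^3\setminus\Omega .
\end{equation}
Non-real contrasts with $\mre\kappa>0$ model viscoelastic materials.

Let $\Phi$ be Kelvin's matrix, the fundamental solution of $-\Div\CC e(\cdot)$. The single layer potential of a density $f$ is
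$$\Sg f(x)=\int_{\partial\Omega}\Phi(x-y)f(y)\,dS(y),\qquad x\in\R^3 .$$
With $n$ the outward normal, the interior and exterior limits of the traction $\CC e(\Sg f)n$ are $(\frac12+K^*)f$ and $(-\frac12+K^*)f$. Here $K^*$ is a singular integral operator, and its adjoint $K$ is the traction double layer potential, or elastic Neumann--Poincar\'e operator. For $u=\Sg f$, the traction condition in \eqref{eq:trans} is expressed by the operator
\begin{equation}\label{eq:lambda}
K^*-\lambda_\kappa,\qquad \lambda_\kappa=\frac{\kappa+1}{2(\kappa-1)},
\end{equation}
and the half-plane $\mre\kappa>0$ corresponds to $|\lambda_\kappa|>1/2$. The \emph{spectral radius conjecture} for $K$ is the assertion that the essential spectral radius satisfies
\begin{equation}\label{eq:src}
r_{\ess}(K,L^2(\partial\Omega))<1/2 .
\end{equation}
It would allow the equations $(\frac12\pm K)f=g$ to be solved by Neumann series, apart from a finite-dimensional problem.

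For the Laplacian on Lipschitz domains, the conjecture is recorded in \cite[Problem~3.2.12]{Ken}. It holds for convex domains \cite{FSS}, for Lipschitz polyhedra by a theorem of Elschner \cite{Els}, and for Lipschitz curvilinear polyhedra \cite{CHPV}. Its analogue for continuous densities holds for general polyhedra, by work of Rathsfeld \cite{Rat} and of Grachev and Maz'ya \cite{GM}. Colbrook and Sadeghi \cite{CS} recently disproved it for general Lipschitz domains, using boundaries that oscillate on infinitely many scales.

For elasticity, \eqref{eq:src} is true when the boundary is smooth, since the essential spectrum then consists of $0$ and $\pm\frac{1-2\nu}{4(1-\nu)}$ \cite{AKM}. On Lipschitz domains the operators $\frac12\pm K$ are Fredholm on $L^2$ \cite{DKV}, the $L^2$-theory of \eqref{eq:trans} is available for real $\kappa>0$ \cite{ES}, and Neumann's method converges in the energy norm \cite{SW}. I.~Mitrea \cite{Mit99} studied the spectral radius of the elastostatic and hydrostatic layer potentials for domains of small Lipschitz character and for polyhedra with large dihedral angles. Planar polygons and sectors are treated in \cite{Mit02,MT07}. The closest negative result is due to Mitrea and Tucker \cite{MT03}, who found counterexamples on polygons for a class of planar systems with strictly positive definite coefficient tensor. To our knowledge, it has remained open whether the traction operator of three-dimensional elasticity satisfies \eqref{eq:src} on all polyhedra, or on all Lipschitz polyhedra.

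\subsection{Results}
We answer both questions in the negative. Let
$$k=\sqrt{2(1-\nu)}\in(1,2).$$
The function $(2+k)k^{-1/2}\sin(k\pi/2)$ decreases from $3$ to $0$ on $(1,2)$. Hence there is a number $\nu_0\approx-0.1345$ such that $\nu<\nu_0$ if and only if
$$(2+k)\sin(k\pi/2)<2\sqrt k .$$

\begin{theorem*}
For every $-1<\nu<1/2$ there is a polyhedron $\Omega$, with $\overline\Omega$ homeomorphic to a closed ball, such that
$$r_{\ess}(K,L^2(\partial\Omega))>1/2 .$$
If $\nu<\nu_0$, then $\Omega$ can be chosen Lipschitz and star-shaped with respect to a ball.
\end{theorem*}

On such a polyhedron, every closed invariant subspace of finite codimension contains a density for which the Neumann series $\sum(\pm2K)^jf$ diverges. Moreover, no equivalent norm on $L^2(\partial\Omega)$ makes $2K$ a compact perturbation of a contraction.

The theorem follows from a result on vertex singularities. For $\nu<\nu_0$, define $\vartheta_\nu\in(0,\pi/2)$ by
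\begin{equation}\label{eq:thetanu}
\sin\frac{\vartheta_\nu}{2}=\frac{(2+k)\sin(k\pi/2)}{2\sqrt{2k}} .
\end{equation}

\begin{theorem*}
For every $-1<\nu<1/2$ there are a polyhedral cone and a contrast with $0<\arg\kappa<\pi/2$ for which \eqref{eq:trans} has a non-zero solution $u\in H^1_{\loc}(\R^3)$, homogeneous of a degree $z$ with $-1/2<\mre z<0$. If $\nu<\nu_0$, then the cone can be chosen as the region above a Lipschitz graph, and $\arg\kappa$ can be any number in $(\vartheta_\nu,\pi/2)$.
\end{theorem*}

Note that $\vartheta_\nu\to0$ as $\nu\to-1$. For strongly auxetic materials, a small phase difference between the two moduli is thus enough to produce unbounded displacements.

The Lipschitz cones are obtained by cutting space with many thin and soft wedges, arranged around the $x_3$-axis. The stiff leaves between the wedges behave as weakly coupled plane membranes. The two translations of a free membrane give a double exponent $z=0$, which the coupling splits. The Lipschitz condition makes the coupling strongest at the axis, where it acts with phase $\frac12\arg\kappa<\pi/4$. By itself this would leave $z$ in the right half-plane. However, the splitting is governed by a $2\times2$ matrix which contains a rotation, and for $\nu<\nu_0$ its eigenvalues supply the remaining angle.

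The proof is analytic throughout. It involves several limits, and it does not quantify the number of faces or the amount by which $1/2$ is exceeded. We do not decide \eqref{eq:src} for Lipschitz polyhedra when $\nu\ge\nu_0$, nor do we treat the Stokes system.

\subsection{Organization}
Section~\ref{sec:prelim} collects the facts that we need about layer potentials and analytic operator families. In Section~\ref{sec:pencils} we pass from cones to laminates, and from laminates to a system of ordinary differential equations. This system is analyzed in Section~\ref{sec:membrane}, and the two theorems are proved in Section~\ref{sec:L2}.

\section{Notation and preliminaries}\label{sec:prelim}

All functions are complex-valued. The products $a\cdot b$ and $\xi:\xi'$, and all forms, are bilinear. We write $\D$ for the open unit disc, and
$$\D_-=\{z\in\D:-1/2<\mre z<0\}.$$
Step functions have finitely many steps.

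\subsection{Layer potentials on polyhedra}
The boundary of a polyhedron is uniformly rectifiable, so $K^*$ is bounded on $L^2(\partial\Omega)=L^2(\partial\Omega;\C^3)$; see \cite{CMM,HMT}. Let $\dot H^1$ be the space of $u\in L^6(\R^3;\C^3)$ with $\nabla u\in L^2$. The trace theorem on each face shows, by duality, that $\Sg\colon L^2(\partial\Omega)\to\dot H^1$ is bounded. For $\psi\in C_c^\infty(\R^3;\C^3)$, $\kappa\in\C$, and $\gamma$ as in \eqref{eq:trans}, we have
\begin{equation}\label{eq:green}
\int_{\R^3}\gamma\,\CC e(\Sg f):e(\psi)\,dx=\int_{\partial\Omega}\Big(\frac{1+\kappa}{2}+(1-\kappa)K^*\Big)f\cdot\psi\,dS .
\end{equation}
For smooth $f$ supported in the open faces this is Green's formula with the classical jump relations, and it extends to $L^2(\partial\Omega)$ by density. When $\kappa\ne1$, the operator on the right is $(1-\kappa)(K^*-\lambda_\kappa)$.

\subsection{Analytic families of compact operators}
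Three of our limits are justified by the following elementary case of the operator Rouch\'e theorem, cf.\ \cite{GS}.

\begin{lemma}\label{lem:rouche}
Let $T_n(z)$ and $T(z)$ be uniformly bounded compact operators on a Hilbert space, analytic in $z\in\D$. Suppose that $I-T(-1/2)$ is invertible, and that $T_n(z)f_n\to T(z)f$ in norm whenever $z\in\D$ and $f_n\rightharpoonup f$. If $I-T(z_0)$ is not invertible, then there are $z_n\to z_0$ such that $I-T_n(z_n)$ is not invertible for large $n$.
\end{lemma}

\begin{proof}
By weak compactness of the unit ball, $T_n(z)\to T(z)$ in operator norm. Cauchy's estimates make the convergence locally uniform. By the analytic Fredholm theorem, $I-T(z)$ is invertible on the boundary of every sufficiently small closed disc centered at $z_0$. Suppose that $I-T_n(z)$ were invertible throughout such a disc for infinitely many $n$. For large $n$ the inverses would be uniformly bounded on the boundary, and hence at $z_0$ by the maximum principle. Then $I-T(z_0)$ would be invertible.
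\end{proof}

\subsection{Cylindrical coordinates}
We use cylindrical coordinates $(R,\varphi,x_3)$, and write $x_3=r\cos\rho$, $R=r\sin\rho$, $0<\rho<\pi$. Vectors in a meridian plane are written in the basis $(e_3,e_R)$. In this basis the unit vector $\omega=x/r$ and its $\rho$-derivative are
$$\omega=(\cos\rho,\sin\rho),\qquad \omega'=(-\sin\rho,\cos\rho).$$
Put
$$\ell=\frac{\nu}{1-\nu},\qquad E=2(1+\nu)=4-k^2,\qquad E_\perp=\frac{2(1-\nu)}{1-2\nu}.$$
For a symmetric $3\times3$ matrix $\xi$, let $\xi_\parallel$ be its $2\times2$ block in the meridian plane, and let
$$g(\xi)=\xi_{\varphi\varphi}+\ell\tr\xi_\parallel,\qquad s(\xi)=2(\xi_{\varphi3},\xi_{\varphi R}).$$
Completing the square in $\xi_{\varphi\varphi}$ gives
\begin{equation}\label{eq:split}
\CC\xi:\xi'=P\xi_\parallel:\xi'_\parallel+E_\perp g(\xi)g(\xi')+s(\xi)\cdot s(\xi'),\qquad P\eta=2\eta+2\ell(\tr\eta)I .
\end{equation}
The plane stress tensor $P$ is positive definite. The traction $(\CC\xi)e_\varphi$ has meridian part $s(\xi)$ and $e_\varphi$-component $E_\perp g(\xi)$.

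\section{Operator pencils on cones}\label{sec:pencils}

\subsection{Exponents}
Separation of the radial variable turns a problem on a cone into an operator pencil on $S^2$; see \cite{KMR}. By a \emph{coefficient} we mean a bounded measurable field $A$ of linear maps on symmetric $3\times3$ matrices, homogeneous of degree $0$, such that $\mre(A\xi:\bar\xi)\gtrsim|\xi|^2$. For $U,V\in H^1(S^2;\C^3)$, let
$$e_z(U)=\sym(\nabla_{S^2}U+zU\otimes\omega),\qquad \fa(z)[U,V]=\int_{S^2}Ae_z(U):e_{-1-z}(V)\,dS .$$
Then $e(r^zU)=r^{z-1}e_z(U)$. For $\chi\in C_c^\infty(0,\infty)$, an integration by parts in $r$ gives
\begin{equation}\label{eq:mellin}
\int_{\R^3}Ae(r^zU):e(\chi(r)V)\,dx=\fa(z)[U,V]\int_0^\infty r^z\chi(r)\,dr .
\end{equation}
We call $z\in\D$ an \emph{exponent} of $A$ if $\fa(z)[U,\cdot]=0$ for some $U\neq0$. By \eqref{eq:mellin}, this means that $\Div Ae(r^zU)=0$ in $\R^3\setminus\{0\}$.

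Korn's second inequality in the shell $1<r<2$ shows that $\|U\|_{H^1}\lesssim\|e_0(U)\|_{L^2}+\|U\|_{L^2}$. Hence there is $\Lambda>0$, depending only on the bounds for $A$, such that
$$\mre\fa(z)[U,\bar U]+\Lambda\|U\|_{L^2}^2\gtrsim\|U\|^2_{H^1},\qquad z\in\D .$$
Define $T(z)f=U$ by
\begin{equation}\label{eq:T}
\fa(z)[U,V]+\Lambda\int_{S^2} U\cdot V\,dS=\Lambda\int_{S^2} f\cdot V\,dS,\qquad V\in H^1(S^2;\C^3).
\end{equation}
This is a bounded analytic family of compact operators on $L^2(S^2;\C^3)$. The exponents are the points where $I-T(z)$ is not invertible. The point $-1/2$ is not among them, since $\fa(-1/2)[U,\bar U]=0$ forces $r^{-1/2}U$ to be a rigid motion, and therefore zero.

Suppose now that $A_n$ and $A$ are coefficients with common bounds, and that $f_n\rightharpoonup f$. Then $U_n=T_n(z)f_n$ is bounded in $H^1$. The hypotheses of Lemma~\ref{lem:rouche} will hold once we show that, along any subsequence for which $U_n\rightharpoonup U$ in $H^1$,
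\begin{equation}\label{eq:flux}
A_ne_z(U_n)\rightharpoonup Ae_z(U)\quad\text{in }L^2 .
\end{equation}
Indeed, \eqref{eq:T} then gives $U=T(z)f$, and $U_n\to U$ in $L^2$ by Rellich's theorem. If $A_n\to A$ in measure, \eqref{eq:flux} follows from dominated convergence. We record this case.

\begin{lemma}\label{lem:measure}
If $A_n\to A$ in measure on $S^2$, with common bounds, then every exponent of $A$ is a limit of exponents of $A_n$.
\end{lemma}

\subsection{Laminated cones}
A \emph{profile} is a step function $\theta\colon(0,\pi)\to(0,1)$. It prescribes the proportion of the exterior material at polar angle $\rho$. Given a profile and $\kappa$ with $\mre\kappa>0$, let
$$G_n=\{x:\operatorname{frac}(n\varphi/2\pi)>\theta(\rho)\},$$
where $\operatorname{frac}$ is the fractional part. Let $\gamma_n=1$ on the cone $G_n$ and $\gamma_n=\kappa$ elsewhere. The weak-$*$ limits of $\gamma_n$ and $\gamma_n^{-1}$ are
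$$\alpha=1-\theta+\theta\kappa,\qquad \beta^{-1}=1-\theta+\theta/\kappa .$$
Both $\alpha$ and $\beta$ have positive real part, so that
$$A_{\theta,\kappa}\xi:\xi'=\alpha P\xi_\parallel:\xi'_\parallel+\beta\big(E_\perp g(\xi)g(\xi')+s(\xi)\cdot s(\xi')\big)$$
defines a coefficient. This is the classical effective tensor of a layered medium \cite{Bac}, and the next proof is the usual compensated compactness argument, cf.\ \cite{FM}.

\begin{lemma}\label{lem:laminate}
Every exponent of $A_{\theta,\kappa}$ is a limit of exponents of $\gamma_n\CC$ as $n\to\infty$.
\end{lemma}

\begin{proof}
We verify \eqref{eq:flux}. Let $u_n=r^zU_n$, $u=r^zU$, and $\sigma_n=\gamma_n\CC e(u_n)$. It suffices to work in a ball whose closure meets neither the axis nor the cones on which $\theta$ jumps. There $\gamma_n$ depends only on $\varphi$, and $u_n\to u$ weakly in $H^1$ and strongly in $L^2$. By \eqref{eq:mellin} and \eqref{eq:T}, $\Div\sigma_n=\Lambda r^{z-2}(U_n-f_n)$ is bounded in $L^2$. We may assume that $\sigma_n\rightharpoonup\sigma$.

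The entries of $e(u_n)_\parallel$ are sums of $R$- and $x_3$-derivatives of the cylindrical components of $u_n$. These derivatives commute with multiplication by $\gamma_n$, and $\gamma_nu_n\rightharpoonup\alpha u$. Therefore
$$\gamma_ne(u_n)_\parallel\rightharpoonup\alpha e(u)_\parallel .$$

Next, $\gamma_n^{-1}-\beta^{-1}$ has a primitive $\Psi_n(\varphi)=O(1/n)$. For a test field $\psi$ supported in the ball,
$$\int(\gamma_n^{-1}-\beta^{-1})\,\sigma_ne_\varphi\cdot\psi\,dx=\int\sigma_n:\nabla(\Psi_nR\psi)\,dx-\int\Psi_n\sigma_n:\nabla(R\psi)\,dx=O(1/n).$$
Since $\gamma_n^{-1}\sigma_n\rightharpoonup\CC e(u)$, it follows that $\sigma e_\varphi=\beta(\CC e(u))e_\varphi$. In other words,
$$\gamma_ng(e(u_n))\rightharpoonup\beta g(e(u)),\qquad \gamma_ns(e(u_n))\rightharpoonup\beta s(e(u)).$$
By \eqref{eq:split}, $\sigma=A_{\theta,\kappa}e(u)$.
\end{proof}

\subsection{The membrane limit}
In this subsection $\|\cdot\|$ is the norm of $L^2((0,\pi),\sin\rho\,d\rho)$. Let $X$ be the space of functions on $(0,\pi)$ with finite norm
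$$\|f\|_X^2=\|f'\|^2+\|f/\sin\rho\|^2 .$$
In the variable $t=\log\tan(\rho/2)$ we have $d\rho=\sin\rho\,dt$, $\sin\rho=1/\cosh t$, and $X=H^1(\R)$. Thus $C_c^\infty(0,\pi)$ is dense in $X$, and $X$ embeds compactly in $L^2(\sin\rho\,d\rho)$.

For $U\in X^2$, let $\eta_z(U)=\sym(U'\otimes\omega'+zU\otimes\omega)$. Given a profile $\theta$ and a number $c$ with $\mre c>0$, we define the \emph{membrane pencil} on $X^2$ by
$$\fb_{\theta,c}(z)[U,V]=\int_0^\pi\Big((1-\theta)P\eta_z(U):\eta_{-1-z}(V)+\frac c\theta\,\frac{U\cdot V}{\sin^2\rho}\Big)\sin\rho\,d\rho .$$
Its exponents are the $z\in\D$ for which $\fb_{\theta,c}(z)[U,\cdot]=0$ for some $U\ne0$.

\begin{lemma}\label{lem:membrane}
Every exponent of $\fb_{\theta,c}$ is a limit of exponents of $A_{\theta,\,c/m^2}$ as the integer $m\to\infty$.
\end{lemma}

\begin{proof}
Let $\kappa=c/m^2$. Then $\alpha\to1-\theta$ and $m^2\beta\to c/\theta$ uniformly. For $(U,v),(V,w)\in X^2\times X$, the fields
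$$(U+ive_\varphi)e^{im\varphi},\qquad (V-iwe_\varphi)e^{-im\varphi}$$
belong to $H^1(S^2;\C^3)$. Recall that
$$e(u)_{\varphi\varphi}=\frac{\partial_\varphi u_\varphi+u_R}{R},\qquad 2e(u)_{\varphi j}=\frac{\partial_\varphi u_j}{R}+R\,\partial_j\frac{u_\varphi}{R},\quad j=3,R .$$
The value of $\fa(z)/2\pi$ on the two fields is therefore
\begin{multline*}
\fb_m(z)[(U,v),(V,w)]=\int_0^\pi\Big(\alpha P\eta_z(U):\eta_{-1-z}(V)\\
+m^2\beta\big(E_\perp g_z(U,v)g_{-1-z}(V,w)+s_z(U,v)\cdot s_{-1-z}(V,w)\big)\Big)\sin\rho\,d\rho,
\end{multline*}
where
\begin{align*}
g_z(U,v)&=-\frac{v}{\sin\rho}+\frac1m\Big(\frac{U_R}{\sin\rho}+\ell\tr\eta_z(U)\Big),\\
s_z(U,v)&=\frac{U}{\sin\rho}+\frac{v'\omega'}{m}+\frac vm\big((z-1)\omega-\omega'\cot\rho\big).
\end{align*}
If $\fb_m(z)$ has a non-zero null vector $(U,v)$, then $z$ is an exponent of $A_{\theta,\kappa}$. Indeed, smooth test fields vanishing near the poles are dense in $H^1(S^2;\C^3)$, and only the Fourier mode $e^{-im\varphi}$ of their cylindrical components contributes to $\fa(z)$.

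We claim that, for some $\Lambda$, all large $m$, and all $z\in\D$,
\begin{equation}\label{eq:garding}
\mre\fb_m(z)[(U,v),(\bar U,\bar v)]+\Lambda\|U\|^2\gtrsim\mathcal N^2:=\|U\|_X^2+\|v/\sin\rho\|^2+m^{-2}\|v'\|^2 .
\end{equation}
For $|z|\le2$, the last terms of $g_z$ and $s_z$ have norm $O(\mathcal N/m)$, and $\|\eta_z(U)-\eta_0(U)\|\le2\|U\|$. Also $|\eta_0(U)|^2\ge|U'|^2/2$. Hence the left side of \eqref{eq:garding} is at least
$$c_1\bigg(\|U'\|^2+\Big\|\frac v{\sin\rho}\Big\|^2+\Big\|\frac U{\sin\rho}+\frac{v'\omega'}m\Big\|^2\bigg)+(\Lambda-c_2)\|U\|^2-\frac{c_2}{m}\mathcal N^2,$$
with positive constants $c_1,c_2$. The cross term in the third square is
$$\frac2m\mre\int_0^\pi(U\cdot\omega')\bar v'\,d\rho=-\frac2m\mre\int_0^\pi(U\cdot\omega')'\bar v\,d\rho=O(\mathcal N^2/m).$$
This proves \eqref{eq:garding}. In the same way, $\fb_{\theta,c}(z)$ becomes coercive on $X^2$ after adding $\Lambda\|U\|^2$.

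Let $T_m(z)f=U$, where $(U,v)$ solves
$$\fb_m(z)[(U,v),(V,w)]=\Lambda\int_0^\pi(f-U)\cdot V\sin\rho\,d\rho\qquad\text{for all }(V,w),$$
and define $T(z)$ likewise from $\fb_{\theta,c}$. These are uniformly bounded analytic families of compact operators on $L^2(\sin\rho\,d\rho;\C^2)$. The operator $I-T(-1/2)$ is invertible, because $\mre\fb_{\theta,c}(-1/2)[U,\bar U]>0$ for $U\neq0$.

Let $f_m\rightharpoonup f$, with corresponding solutions $(U_m,v_m)$. By \eqref{eq:garding}, we may assume that $U_m\rightharpoonup U$ in $X^2$. The functions $v_m'/m$ are bounded in $L^2(\sin\rho\,d\rho)$ and tend to $0$ as distributions, so $s_z(U_m,v_m)\rightharpoonup U/\sin\rho$. Moreover, $g_z(U_m,v_m)$ is bounded and $g_{-1-z}(V,0)\to0$. Testing with $(V,0)$, we obtain $U=T(z)f$. Lemma~\ref{lem:rouche} now applies.
\end{proof}

\section{Spectral theory of the membrane pencil}\label{sec:membrane}

\subsection{Analysis at weak coupling}
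We first describe the solutions of degree $-1$ for a free membrane. For $\zeta\in\C^2$, let
$$p_\zeta(\rho)=\zeta_1\cos k\rho+\frac2k\zeta_2\sin k\rho,\qquad V_\zeta=p_\zeta\,\omega+\tfrac12p_\zeta'\,\omega' .$$
Then $V_\zeta(0)=\zeta$, and $\zeta\mapsto V_\zeta(\rho)$ is invertible for every $\rho$. Since $k^2=2(1-\nu)$, we have $V_\zeta'=\frac12p_\zeta'\omega+\nu p_\zeta\omega'$. Consequently
\begin{equation}\label{eq:radial}
\eta_{-1}(V_\zeta)=p_\zeta(\nu\,\omega'\otimes\omega'-\omega\otimes\omega),\qquad P\eta_{-1}(V_\zeta)=-Ep_\zeta\,\omega\otimes\omega .
\end{equation}
Such purely radial stress fields are familiar for wedges of variable modulus \cite{Lek}.

Let $\theta_0\colon(0,\pi)\to[0,1)$ be a step function whose zero set $J$ is empty or a compact interval, and let $h=1-\theta_0$. We write $\theta_-,h_-$ for their values near $\rho=0$, and $\theta_+,h_+$ for those near $\rho=\pi$. Fix $q>0$ and $0<\vartheta<\pi/2$. For small $\tau>0$ we consider the membrane pencil with
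\begin{equation}\label{eq:family}
\theta=\max(\theta_0,\tau/q),\qquad c=\tau^2e^{i\vartheta}.
\end{equation}
Put $D=\diag(1,2/k)$ and $Y_\pm=e^{i\vartheta/2}(h_\pm/\theta_\pm)^{1/2}D$. We define two bilinear forms on $\C^2$, identified with their matrices, by
\begin{align*}
M(\xi,\zeta)&=E\int_0^\pi h\,(\xi\cdot\omega)\,p_\zeta\sin\rho\,d\rho,\\
Y(\xi,\zeta)&=Y_-\xi\cdot V_\zeta(0)+Y_+\xi\cdot V_\zeta(\pi)+qe^{i\vartheta}\int_J\frac{\xi\cdot V_\zeta}{\sin\rho}\,d\rho .
\end{align*}

\begin{proposition}\label{prop:weak}
Suppose that $\det M\neq0$ and $\det(Y-w_0M)=0$. Then, for small $\tau$, the membrane pencil with data \eqref{eq:family} has an exponent $z_\tau$, and $z_\tau/\tau\to w_0$ as $\tau\to0$.
\end{proposition}

\begin{proof}
Let $z=\tau w$. All estimates below are uniform for $w$ in a bounded set and $\tau$ small.

\emph{The differential equation.} Write $\Sigma=P\eta_z(U)$ and $N=(1-\theta)\sin\rho\,\Sigma\omega'$. The equation $\fb_{\theta,c}(z)[U,\cdot]=0$ says that $N$ is locally absolutely continuous and
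\begin{equation}\label{eq:ode}
N'=-(1+z)(1-\theta)\sin\rho\,\Sigma\omega+\frac{c}{\theta}\,\frac{U}{\sin\rho}.
\end{equation}
Since $2+2\ell=4/k^2$, the definition of $P$ gives
\begin{equation}\label{eq:stress}
\begin{aligned}
\Sigma\omega'&=QU'+z\big((U\cdot\omega')\omega+2\ell(U\cdot\omega)\omega'\big),\qquad Q=\omega\otimes\omega+\frac4{k^2}\,\omega'\otimes\omega',\\
\Sigma\omega&=\big(Ez\,U\cdot\omega+\nu\,\Sigma\omega'\cdot\omega'\big)\omega+(\Sigma\omega'\cdot\omega)\omega' .
\end{aligned}
\end{equation}
In the variable $t=\log\tan(\rho/2)$ we have $Q=D^2+O(e^{-|t|})$. On $t\le0$, the function $c/\theta-c/\theta_-$ is $O(\tau)$ and is supported in a fixed compact set. On this half-line, $y=(U,N)$ therefore solves a system $dy/dt=(B+W(t))y$, where $W$ is polynomial in $w$ and
$$B(U,N)=\big(h_-^{-1}D^{-2}N,\;c\,\theta_-^{-1}U\big),\qquad |W(t)(U,N)|\lesssim e^{t}\big(\tau|U|+|N|\big).$$

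\emph{Decaying solutions.} Let $L_\pm=e^{i\vartheta/2}(h_\pm\theta_\pm)^{-1/2}D^{-1}$. These are diagonal matrices whose entries have positive real part. For $\xi_-\in\C^2$, the function
$$y_0(t)=\big(e^{\tau tL_-}\xi_-,\;\tau Y_-e^{\tau tL_-}\xi_-\big)$$
solves $dy_0/dt=By_0$, and $|Wy_0|\lesssim\tau e^t|\xi_-|$ for $t\le0$. We seek $y=y_0+y_1$ with
$$y_1(t)=\int_{-\infty}^te^{(t-s)B}W(s)\big(y_0(s)+y_1(s)\big)\,ds .$$
The matrix $B$ is within $O(\tau^2)$ of a fixed nilpotent matrix, so $|e^{sB}|\lesssim e^{s/2}$ for $s\ge0$. Thus $e^{-t}y_1(t)$ satisfies a Volterra equation with free term $O(\tau|\xi_-|)$ and kernel $O(e^s)$. Successive approximation gives a solution, analytic in $w$, with
$$|y_1(t)|\lesssim\tau e^t|\xi_-| .$$
The same construction on $t\ge0$ starts from $(e^{-\tau tL_+}\xi_+,-\tau Y_+e^{-\tau tL_+}\xi_+)$.

At $t=0$, the $U$-components of these two solutions are $(I+O(\tau))\xi_\pm$. Given a unit vector $\xi$, we choose $\xi_\pm=\xi+O(\tau)$ so that both equal $\xi$. The two halves then form a function $U\in X^2$ such that
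\begin{equation}\label{eq:approx}
U=e^{-\tau|t|L_\pm}\xi_\pm+O(\tau e^{-|t|})\quad\text{for }\pm t\ge0,\qquad N=O(\tau),
\end{equation}
and $N\to0$ as $|t|\to\infty$. The jump of $N$ at $t=0$ has the form
$$N|_{t=0^-}-N|_{t=0^+}=Z_\tau(w)\xi,$$
where the matrix $Z_\tau(w)$ is analytic in $w$. If $\det Z_\tau(w)=0$, then $\tau w$ is an exponent.

\emph{The jump.} Let $V=V_\zeta$. By \eqref{eq:radial} and the symmetry of $P$,
$$\Sigma:\eta_{-1-z}(V)=\eta_z(U):P\eta_{-1}(V)-z\,\Sigma\omega\cdot V=-zEp_\zeta\,U\cdot\omega-z\,\Sigma\omega\cdot V .$$
By \eqref{eq:ode}, on either half of $(0,\pi)$,
$$(N\cdot V)'=(1-\theta)\sin\rho\;\Sigma:\eta_{-1-z}(V)+\frac c\theta\,\frac{U\cdot V}{\sin\rho}.$$
Integrating over the two halves, we find that
$$Z_\tau(w)\xi\cdot V(\pi/2)=-z\int_0^\pi(1-\theta)\big(Ep_\zeta\,U\cdot\omega+\Sigma\omega\cdot V\big)\sin\rho\,d\rho+\int_{\R}\frac c\theta\,U\cdot V\,dt .$$

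By \eqref{eq:stress} and \eqref{eq:approx}, $\sin\rho\,\Sigma\omega=O(\tau)$ and $U=\xi+O(\tau(1+|t|))$. Since $1-\theta=h+O(\tau)$, the first term equals $-\tau wM(\xi,\zeta)+O(\tau^2)$.

In the second term, $c/\theta=\tau qe^{i\vartheta}$ on $J$, so $J$ contributes $\tau$ times the last term of $Y(\xi,\zeta)$, up to $O(\tau^2)$. Off $J$ we have $c/\theta=O(\tau^2)$. Furthermore, $V$ differs by $O(e^{-|t|})$ from its value at the nearest pole. The rest of the half-line $t<0$ thus contributes
$$\frac{\tau^2e^{i\vartheta}}{\theta_-}\int_{-\infty}^0e^{\tau tL_-}\xi_-\cdot V_\zeta(0)\,dt+O(\tau^2)=\tau Y_-\xi\cdot V_\zeta(0)+O(\tau^2),$$
and similarly for $t>0$. Altogether,
$$\tau^{-1}Z_\tau(w)\xi\cdot V_\zeta(\pi/2)=Y(\xi,\zeta)-wM(\xi,\zeta)+O(\tau).$$
Hence $\tau^{-2}\det Z_\tau(w)$ converges locally uniformly to a non-zero multiple of the quadratic polynomial $\det(Y-wM)$. Hurwitz's theorem completes the proof.
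\end{proof}

In particular, a root with $\mre w_0<0$ gives an exponent in $\D_-$ for all small $\tau$.

\subsection{Analysis for monotone profiles}
Non-decreasing profiles will correspond to Lipschitz cones.

\begin{lemma}\label{lem:monotone}
Let $\nu<\nu_0$ and $\vartheta_\nu<\vartheta<\pi/2$. Then there are a non-decreasing profile $\theta$ and a number $c$ with $\arg c=\vartheta$ such that $\fb_{\theta,c}$ has an exponent in $\D_-$.
\end{lemma}

\begin{proof}
For $0<\delta<1$, let $\theta_0=\delta^2$ on $(0,\pi/2)$ and $\theta_0=\delta$ on $[\pi/2,\pi)$. Then $J=\emptyset$, and $\theta=\theta_0$ in \eqref{eq:family} when $\tau$ is small. As $\delta\to0$, we have $\delta Y\to e^{i\vartheta/2}D$, while $M$ tends to the matrix $M_0$ obtained with $h=1$. Elementary integration gives
\begin{align*}
M_0&=(4-k^2)\int_0^\pi\begin{pmatrix}\cos\rho\cos k\rho&\frac2k\cos\rho\sin k\rho\\[2pt] \sin\rho\cos k\rho&\frac2k\sin\rho\sin k\rho\end{pmatrix}\sin\rho\,d\rho\\
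&=\begin{pmatrix}1-\cos k\pi&-\frac2k\sin k\pi\\[2pt] \frac2k\sin k\pi&\frac4{k^2}(1-\cos k\pi)\end{pmatrix}
=2\sin a\;D\begin{pmatrix}\sin a&-\cos a\\ \cos a&\sin a\end{pmatrix}D,
\end{align*}
where $a=k\pi/2$. In particular, $M_0$ is invertible. With $\mu=2w\sin a$, the equation $\det(D-wM_0)=0$ becomes
$$\mu^2-\Big(1+\frac k2\Big)\mu\sin a+\frac k2=0 .$$
By \eqref{eq:thetanu}, its roots are $\sqrt{k/2}\,e^{\pm i(\pi-\vartheta_\nu)/2}$. Therefore $\det(e^{i\vartheta/2}D-wM_0)$ has a non-zero root of argument
$$\frac\pi2+\frac{\vartheta-\vartheta_\nu}{2}\in\Big(\frac\pi2,\frac{3\pi}4\Big).$$
By continuity of the roots, for small $\delta$ the matrix $M$ is invertible and $\det(Y-wM)$ has a root with negative real part. We fix such a $\delta$ and apply Proposition~\ref{prop:weak}.
\end{proof}

\subsection{Analysis for general profiles}
Without monotonicity, the coupling can be concentrated away from the axis. It then acts with the full phase $\vartheta$.

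\begin{lemma}\label{lem:general}
For every $-1<\nu<1/2$ there are a profile $\theta$ and a number $c$ with $0<\arg c<\pi/2$ such that $\fb_{\theta,c}$ has an exponent in $\D_-$.
\end{lemma}

\begin{proof}
The roots of $\det(Y-wM)$ do not depend on the bases used for $\xi$ and $\zeta$. We let both $\xi$ and $V_\zeta(\pi/2)$ run through $\omega(\pi/2),\omega'(\pi/2)$. With $x=\rho-\pi/2$, this gives
$$M=E\int_{-\pi/2}^{\pi/2}h\begin{pmatrix}\cos x\cos kx&\frac2k\cos x\sin kx\\[2pt] \sin x\cos kx&\frac2k\sin x\sin kx\end{pmatrix}\cos x\,dx .$$
First let $h=\frac12+f$, where $f$ is an odd step function of $x$ with $|f|<\frac12$. The diagonal entries of $M$ do not depend on $f$, and an integration by parts shows that they are equal. The off-diagonal entries are linear in $f$.

The odd functions $\cos x\sin kx$ and $\sin x\cos kx$ are linearly independent. Indeed, the first vanishes at $x=\pi/2$, whereas the second does not, since $1<k<2$. We can therefore choose $f$ so that $M_{12}=-M_{21}\neq0$. Then $M$ is a real matrix with non-real eigenvalues.

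Now redefine $h$ to be $1$ on a short closed interval $J$ centered at $\rho=\pi/2$, and put $\theta_0=1-h$. Let $Y_J$ be the real matrix of the form $\int_J\xi\cdot V_\zeta/\sin\rho\,d\rho$. In our bases, $Y_J/|J|\to I$ as $|J|\to0$. For sufficiently short $J$, the matrix $M$ thus remains invertible and $\det(Y_J-wM)$ has a root $w_1$ with $\mim w_1>0$.

Choose $\vartheta<\pi/2$ so close to $\pi/2$ that $\mre(e^{i\vartheta}w_1)<0$. Since $Y/q\to e^{i\vartheta}Y_J$ as $q\to\infty$, the polynomial $\det(Y-wM)$ has a root with negative real part when $q$ is large. Proposition~\ref{prop:weak} gives the result.
\end{proof}

\section{Spectral theory on $L^2(\partial\Omega)$}\label{sec:L2}

\subsection{Analysis on polyhedral cones}
By a polyhedral cone $G$ we mean the open cone over a domain in $S^2$ bounded by a simple geodesic polygon. We let $\gamma_G=1$ on $G$ and $\gamma_G=\kappa$ elsewhere.

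\begin{theorem}\label{thm:cone}
For every $-1<\nu<1/2$ there are a polyhedral cone $G$ and a contrast with $0<\arg\kappa<\pi/2$ such that $\Div(\gamma_G\CC e(u))=0$ in $\R^3$ has a non-zero solution $u=r^zU\in H^1_{\loc}(\R^3)$ with $z\in\D_-$.

If $\nu<\nu_0$, then $\arg\kappa\in(\vartheta_\nu,\pi/2)$ can be prescribed, and we can take
$$G=\{x:x_3>F(x_1,x_2)\},$$
where $F$ is continuous and linear on each of finitely many sectors covering $\R^2$.
\end{theorem}

\begin{proof}
Take $\theta$ and $c$ from Lemma~\ref{lem:general} for the first statement, and from Lemma~\ref{lem:monotone} for the second. The set $\D_-$ is open. By Lemma~\ref{lem:membrane} we can fix $m$ so that $A_{\theta,\kappa}$, $\kappa=c/m^2$, has an exponent in $\D_-$. By Lemma~\ref{lem:laminate} we can then fix $n$ so that $\gamma_n\CC$ has one. By Lemma~\ref{lem:measure}, so does $\gamma_G\CC$ whenever $G\cap S^2$ is sufficiently close to $G_n\cap S^2$ in measure. It remains to choose $G$ of the required type.

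In the first case, approximate $G_n\cap S^2$ in measure by finitely many pairwise disjoint closed geodesic triangles. The complement of finitely many disjoint closed polygonal discs in $S^2$ is connected. We can therefore join the triangles, one at a time, by polygonal corridors of arbitrarily small area, until a single polygonal disc remains. Let $G$ be the cone over its interior.

In the second case $\theta$ is non-decreasing. Up to a null set we then have $G_n=\{x_3>RF_\infty(\varphi)\}$, for a step function $F_\infty$ with values in $[-\infty,\infty]$. Truncation and interpolation give continuous functions $F_j$, each linear on finitely many sectors, such that $F_j(\cos\varphi,\sin\varphi)\to F_\infty(\varphi)$ almost everywhere. The cones $\{x_3>F_j\}$ converge to $G_n$ in measure on $S^2$.

Finally, $r^zU\in H^1_{\loc}(\R^3)$ because $\mre z>-1/2$. The equation holds across the origin, since a point has zero capacity.
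\end{proof}

\subsection{Localization to $\partial\Omega$}
For the Laplacian, the essential spectrum on a polyhedron is related to its tangent cones in \cite{Els,dLP}, and in \cite{dLP} to transmission problems on $S^2$. We need one implication of this kind, which we prove directly. Its first step is Kellogg's energy argument, as used in \cite{FSS,dLP}.

\begin{proposition}\label{prop:local}
Let $\Omega$ be a polyhedron which coincides with a polyhedral cone $G$ near the origin, and let $\mre\kappa>0$, $\kappa\neq1$. If $\gamma_G\CC$ has an exponent $z\in\D_-$, then $K^*-\lambda_\kappa$ is injective but not surjective on $L^2(\partial\Omega)$.
\end{proposition}

\begin{proof}
Let $\gamma$ be as in \eqref{eq:trans}, and write
$$\mathcal E(u,\psi)=\int_{\R^3}\gamma\,\CC e(u):e(\psi)\,dx .$$
By Korn's first inequality, $\mre\mathcal E(u,\bar u)\gtrsim\|\nabla u\|_{L^2}^2$ on $\dot H^1$. Hence $u\in\dot H^1$ is determined by the functional $\mathcal E(u,\cdot)$ on $C_c^\infty$. If $(K^*-\lambda_\kappa)f=0$, then \eqref{eq:green} gives $\Sg f=0$. Applying \eqref{eq:green} with contrast $1$ then gives $f=0$.

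Let $v=r^zU\in H^1_{\loc}(\R^3)$ be a non-zero solution for the cone. Choose $\chi\in C_c^\infty$ equal to $1$ near the origin and supported in a ball where $\Omega$ and $G$ coincide. The field $\sigma=\CC\sym(v\otimes\nabla\chi)$ belongs to $H^1(\R^3)$. Testing the equation for $v$ with $\chi\psi$, and integrating by parts in $\Omega$ and in its exterior, we obtain
\begin{align*}
\mathcal E(\chi v,\psi)&=\int_{\R^3}\gamma\big(\sigma:\nabla\psi-(\CC e(v)\nabla\chi)\cdot\psi\big)\,dx\\
&=\int_{\R^3}\gamma\,b\cdot\psi\,dx+(1-\kappa)\int_{\partial\Omega}\sigma n\cdot\psi\,dS,
\end{align*}
where $b=-\Div\sigma-\CC e(v)\nabla\chi$ is in $L^2$ and has compact support. The volume potential $w=\Phi*b$ belongs to $\dot H^1\cap H^2_{\loc}$, and in the same way
$$\mathcal E(w,\psi)=\int_{\R^3}\gamma\,b\cdot\psi\,dx+(1-\kappa)\int_{\partial\Omega}\CC e(w)n\cdot\psi\,dS .$$
By the trace theorem, $(\sigma-\CC e(w))n\in L^2(\partial\Omega)$. Suppose that this function equals $(K^*-\lambda_\kappa)f$ for some $f\in L^2(\partial\Omega)$. Then \eqref{eq:green} and uniqueness yield
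$$\chi v=w+\Sg f .$$

The function $w$ is locally bounded. Since $|\Phi(x)|\lesssim|x|^{-1}$, the Cauchy--Schwarz inequality gives
$$|\Sg f(x)|^2\lesssim\|f\|_{L^2(\partial\Omega)}^2\log\Big(2+\frac1{\dist(x,\partial\Omega)}\Big).$$
Thus $\chi v\in L^p(\R^3)$ for every $p<\infty$. This is false when $p\ge3/|\mre z|$, so $K^*-\lambda_\kappa$ is not surjective.
\end{proof}

We can now prove the main theorem, in a slightly more precise form.

\begin{theorem}\label{thm:main}
For every $-1<\nu<1/2$ there is a polyhedron $\Omega$, with $\overline\Omega$ homeomorphic to a closed ball, such that $\sigma_{\ess}(K,L^2(\partial\Omega))$ contains a non-real point of modulus greater than $1/2$. If $\nu<\nu_0$, then $\Omega$ can be chosen Lipschitz and star-shaped with respect to a ball.
\end{theorem}

\begin{proof}
Let $G$ and $\kappa$ be given by Theorem~\ref{thm:cone}. In the general case, let $\Omega=G\cap(-1,1)^3$. Its closure is the cone over a polygonal disc in the boundary of the cube, and is therefore homeomorphic to a closed ball.

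If $\nu<\nu_0$, let instead
$$\Omega=\{x:|x_1|<1,\ |x_2|<1,\ F(x_1,x_2)<x_3<5L+2\},$$
where $L$ is the Lipschitz constant of $F$. Suppose that $x,y\in\Omega$ and $y_3>5L$. Then
$$y_3-F(x_1,x_2)>L\,|(y_1,y_2)-(x_1,x_2)|,$$
so the segment from $x$ to $y$ stays above the graph of $F$. Hence $\Omega$ is star-shaped with respect to a ball, and in particular Lipschitz.

In both cases, Proposition~\ref{prop:local} shows that $K^*-\lambda_\kappa$ is not a Fredholm operator of index $0$. On the other hand, $K^*-t\lambda_\kappa$ is invertible for large $t$, and the index is locally constant. Hence $K^*-t\lambda_\kappa$ fails to be Fredholm for some $t\ge1$. Since $0<\arg\kappa<\pi/2$, \eqref{eq:lambda} shows that $t\lambda_\kappa$ is non-real and has modulus greater than $1/2$. Taking adjoints completes the proof.
\end{proof}

\end{document}
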